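\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}

\title{Short proofs of Busemann-convexity for $\ell^p$ cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haettel, Hoda, and Petyt found local conditions that make a normed cell complex Busemann-convex, and strongly bolic if its cells are $\ell^p$ with $2\le p<\infty$. They also established these properties for CAT(0) cube complexes. We give short proofs of these theorems. The first rests on the pigeonhole principle, and the last on taking medians of two geodesics. The proofs remove a consistency hypothesis and extend strong bolicity to $1<p<2$.
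\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The only normed spaces that are CAT(0) are the Euclidean ones. Busemann's notion of nonpositive curvature is more forgiving, and is satisfied by $(\R^n,\ell^p)$ for every $p\in(1,\infty)$. We parametrise geodesics at constant speed on $[0,1]$, and call a metric space \emph{Busemann-convex} if any two points $x,y$ are joined by exactly one geodesic $\sigma_{xy}$, and these geodesics satisfy
\begin{equation}\label{eq:busemann}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\,\le\,(1-t)\,d(x,x')+t\,d(y,y').
\end{equation}
Equivalently, geodesics exist and the distance between any two of them is a convex function of time. This property is fragile: it can be destroyed by gluing two normed half-planes along their boundaries \cite{BI}. Haettel, Hoda, and Petyt \cite{HHP} showed that, in a complex whose geodesics can locally be chosen coherently, nothing can go wrong that does not already go wrong in a union of two cells.

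In this article we give simpler proofs of that theorem and of its companions on strong bolicity and on CAT(0) cube complexes. No result of \cite{HHP} is used.

\subsection{Cell complexes}

A \emph{geodesic bicombing} is a choice of geodesics that depends continuously on the endpoints; see Definition~\ref{def:bicombing}. The main result is the following.

\begin{mthm}[Theorem~\ref{thm:criterion}]\label{mthm:criterion}
A normed cell complex $X$ with finitely many shapes is Busemann-convex provided that:
\begin{enumerate}
\item $X$ is simply connected;
\item each point of $X$ has a neighbourhood with a geodesic bicombing;
\item whenever two maximal cells $A$ and $B$ meet, $A\cup B$ is Busemann-convex in its own length metric.
\end{enumerate}
\end{mthm}

In \cite{HHP} the bicombings are also required to be consistent. The proof there shows that they are invariant under local dilations, transfers them to tangent cones, and runs an induction on the codimension of the spine of a cone.

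We keep from \cite{HHP} the idea of sweeping out a triangle by geodesics issuing from one vertex, but replace all of the above by counting. Two geodesics that visit the same cells on the same timetable can be compared directly by~(3). If the triangle violated \eqref{eq:busemann}, then uncountably many geodesics of the sweep would need pairwise different timetables. Only countably many are available.

Our second result concerns strong bolicity, the metric condition behind Lafforgue's approach to the Baum--Connes conjecture \cite{KS,Laf}. The terms are recalled in Section~\ref{sec:bolic}.

\begin{mthm}[Theorem~\ref{thm:bolic}]\label{mthm:bolic}
Let $p\in(1,\infty)$, and let $X$ be as in Theorem~\ref{mthm:criterion}, with cells carrying $\ell^p$ norms. Then $X$ is Busemann-convex, uniformly convex, and strongly bolic. For $p\ge2$ it is also uniformly smooth.
\end{mthm}

For $p\ge2$ this is proved in \cite{HHP} by two further inductions on codimension, combined with Ohta's trick of shrinking a triangle towards the midpoint of a side \cite{Ohta}. We use the same trick, and observe that a single application of it generically puts the whole configuration in one cell.

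\subsection{CAT(0) cube complexes}

The following has no restriction on dimension or local finiteness.

\begin{mthm}[Theorem~\ref{thm:cubes}]\label{mthm:cubes}
For $p\in(1,\infty)$, the piecewise $\ell^p$ metric on any CAT(0) cube complex is Busemann-convex, uniformly convex, and strongly bolic. For $p\ge2$ it is also uniformly smooth.
\end{mthm}

This is due to \cite{HHP}, except for strong bolicity when $p<2$, which is suggested there as likely. The difficulty is to show that geodesics are unique. In \cite{HHP} this is done by characterising local geodesics, in the spirit of Ardila--Owen--Sullivant \cite{AOS}, and reducing to the case $p=2$. We never need to know what the geodesics are. Given two with the same endpoints, we exchange pieces of their coordinates so that one path always lags and the other always leads. Total energy is unchanged, and this forces the two geodesics to agree. Exchanging two minimisers for their minimum and maximum is a familiar device in the calculus of variations, for instance in Aubry--Mather theory.

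The remaining results of \cite{HHP} are not revisited here. They include the explicit description of geodesics, the bicombings for norms that are not strictly convex, and the application to mapping class groups.

\subsection{Organisation of the article}

Theorems~\ref{mthm:criterion}, \ref{mthm:bolic}, and~\ref{mthm:cubes} are proved in Sections~\ref{sec:busemann}, \ref{sec:bolic}, and~\ref{sec:cubes}, respectively. Beyond textbook metric geometry, we quote the Cartan--Hadamard theorem, two classical inequalities for the $\ell^p$ norm, and the basic structure of CAT(0) cube complexes. Each is stated where it is needed.

\section{Busemann-convexity of normed cell complexes}\label{sec:busemann}

In a uniquely geodesic space, it is enough to check \eqref{eq:busemann} when $x=x'$, that is, to check
\begin{equation}\label{eq:cone}
d(\sigma_{xy}(t),\sigma_{xz}(t))\,\le\,t\,d(y,z).
\end{equation}
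Indeed, one compares $\sigma_{xy}$ with $\sigma_{xy'}$, and then the reverse of $\sigma_{xy'}$ with the reverse of $\sigma_{x'y'}$. By the Cartan--Hadamard theorem, it is also enough to work locally.

\begin{thm}[{\cite{AB}, \cite[Thm~II.4.1]{BH}}]\label{thm:CH}
A complete, simply connected length space in which each point has a Busemann-convex neighbourhood is Busemann-convex.
\end{thm}

\subsection{Generalities on normed complexes}

A \emph{normed cell complex} $X$ is a connected complex of convex polyhedra in finite-dimensional normed spaces, glued by affine isometries of faces, in which two cells that meet do so in a common face. Two points $u,v$ of one cell thus span a well-defined segment $[u,v]$, whose norm we denote by $|u-v|$. A cell that contains an interior point of a segment contains the entire segment. A path is \emph{piecewise affine} if it traverses finitely many segments, each at constant speed, and the metric $d$ is the infimum of the lengths of such paths. A connected subcomplex $Y$ has its own metric $d_Y\ge d$, defined in the same way.

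Throughout this section, $X$ has \emph{finitely many shapes}, meaning finitely many isometry types of cells. For $c\in X$, let $F_c$ be the smallest cell containing $c$. Let $\eps(c)$ be the infimum of $|c-u|$, where $u$ ranges over the faces that miss $c$ of the cells that contain $c$. Disjoint polyhedra are at positive distance, so $\eps(c)>0$, and $\eps$ is bounded away from zero on the set of points $c$ at distance at least a given $\delta>0$ from $\partial F_c$.

The next lemma is standard. It goes back to Bridson \cite[Ch.~I.7]{BH} and, for (iii), to Burago--Ivanov \cite[Lem.~2.1, 2.2]{BI}. Our setting is slightly different from theirs, so we include the arguments.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item[(i)] If $d(c,u)<\eps(c)$, then every cell containing $u$ contains $c$, and $d(c,u)=|c-u|$.
\item[(ii)] Each compact subset of $X$ meets the interiors of only countably many cells, and $X$ is complete.
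\item[(iii)] If the norms are strictly convex, then every geodesic is piecewise affine, and its speed is the same for the norms as for $d$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a path of length less than $\eps(c)$ with break points $c=u_0,u_1,\dots,u_n=u$. Suppose that $u_j$ shares a cell with $c$, and that $|c-u_j|$ is at most the length travelled so far. Then $c\in F_{u_j}$ by the definition of $\eps(c)$. The cell containing $[u_j,u_{j+1}]$ therefore contains $c$, and the triangle inequality in that cell gives the same statement for $u_{j+1}$. Hence $c\in F_u$ and $|c-u|\le d(c,u)$.

(ii) By (i), points with $d(u,v)<\min\{\eps(u),\eps(v)\}$ have $F_u=F_v$. So, for each $n$, the points of a compact set with $\eps>\frac1n$ lie in the interiors of finitely many cells. Given a Cauchy sequence, let $k$ be minimal such that its distance to the $k$--skeleton tends to zero. We may assume that it lies in that skeleton. A tail stays away from the $(k-1)$--skeleton, so $\eps$ is bounded below along it. A further tail then lies in one cell, is Cauchy for the norm, and converges.

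(iii) Let $\gamma$ be a nonconstant geodesic, and let $c=\gamma(t_0)$. If $0<d(c,\gamma(t))<\eps(c)$ and $t'$ is close to $t$, then by (i) the points $c,\gamma(t),\gamma(t')$ lie in one cell, and their mutual distances are given by its norm. By strict convexity, $\gamma(t)$ and $\gamma(t')$ are on the same ray from $c$. This ray is locally constant in $t$, so $\gamma$ is affine, with the stated speed, just before and just after $t_0$. Conclude by compactness of $[0,1]$.
\end{proof}

\begin{lem}\label{lem:cells}
If $X$ is Busemann-convex, then $d(u,v)=|u-v|$ whenever $u$ and $v$ share a cell. In particular, the norms are strictly convex.
\end{lem}

\begin{proof}
By continuity, we may take $u$ and $v$ in the interior of a maximal cell. The affine path from $u$ to $v$ is then a local geodesic, by Lemma~\ref{lem:basic}(i). Its distance to $\sigma_{uv}$ is locally convex, hence convex, and vanishes at both ends. So it equals $\sigma_{uv}$. A norm that is not strictly convex would now give two geodesics with the same endpoints.
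\end{proof}

\subsection{Uniqueness of geodesics}

\begin{defi}[Geodesic bicombing]\label{def:bicombing}
A \emph{geodesic bicombing} on a subset $U\subset X$ is a continuous map $\sigma:U\times U\times[0,1]\to X$ such that each $\sigma_{xy}=\sigma(x,y,\cdot)$ is a geodesic of $X$ from $x$ to $y$.
\end{defi}

Geodesics cannot branch in the interior of a segment, and this leaves a bicombing with no choices to make.

\begin{lem}\label{lem:unique}
Suppose that the norms are strictly convex and that $U$ has a geodesic bicombing $\sigma$. Then geodesics contained in $U$ are determined by their endpoints.
\end{lem}

\begin{proof}
Let $\gamma\ne\eta$ be geodesics in $U$ from $x$ to $y$. Stop both at the end of a maximal interval on which they differ. We may then assume that they are affine on some $[t,1]$ with $\gamma(t)\ne\eta(t)$. By symmetry, we get a contradiction if we show that $\sigma_{xy}(t)=\gamma(t)$.

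Let $w$ be an interior point of $I=[\gamma(t),y]$. Following $\sigma_{xw}$ and then $[w,y]$ gives a geodesic $\zeta$. Let $[v,y]$ be the longest subsegment of $I$ with which $\zeta$ ends. If $v\ne\gamma(t)$, then $v$ is interior to $I$, so a cell containing the piece of $\zeta$ that arrives at $v$ also contains $I$. By strict convexity, $\zeta$ cannot turn inside this cell, contradicting the choice of $v$. Thus $\sigma_{xw}$ passes through $\gamma(t)$. Letting $w\to y$, so does $\sigma_{xy}$, necessarily at time $t$.
\end{proof}

\subsection{Itineraries}

In this subsection we assume that $A\cup B$ is Busemann-convex in its own metric for all maximal cells $A,B$ that meet, allowing $A=B$. By Lemma~\ref{lem:cells}, the norms are strictly convex, so geodesics are piecewise affine.

\begin{defi}[Itinerary]
An \emph{itinerary} for a geodesic $\gamma$ is a sequence $(A_0,\dots,A_n)$ of maximal cells such that $\gamma(\frac jn)\in A_j$ for all $j$ and, for $0<j<n$,
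\[
A_j\in\{A_{j-1},A_{j+1}\}\qquad\text{and}\qquad
\gamma\big([\tfrac{j-1}n,\tfrac{j+1}n]\big)\subset A_{j-1}\cup A_{j+1}.
\]
\end{defi}

Itineraries exist for all large $n$. Indeed, choose a maximal cell containing each affine piece of $\gamma$, and let $n$ be so large that every piece lasts longer than $\frac2n$. Take $A_j$ to be the cell chosen for the piece that $\gamma$ follows just after time $\frac jn$, or for the last piece if $j=n$.

\begin{lem}\label{lem:itinerary}
If two geodesics $\gamma,\eta$ start at the same point and share an itinerary $(A_0,\dots,A_n)$, then $d(\gamma(\frac jn),\eta(\frac jn))\le\frac jn|\gamma(1)-\eta(1)|$ for all $j$.
\end{lem}

\begin{proof}
Let $\delta_j=|\gamma(\frac jn)-\eta(\frac jn)|$, measured in $A_j$. For $0<j<n$, the restrictions of $\gamma$ and $\eta$ to $[\frac{j-1}n,\frac{j+1}n]$ lie in $Y=A_{j-1}\cup A_{j+1}$, and are geodesics of $Y$ because $d_Y\ge d$. By Lemma~\ref{lem:cells} applied to $Y$, the $d_Y$--distances between their initial points, midpoints, and terminal points are $\delta_{j-1}$, $\delta_j$, and $\delta_{j+1}$. As $Y$ is Busemann-convex, $2\delta_j\le\delta_{j-1}+\delta_{j+1}$. The sequence $(\delta_j)$ is thus convex with $\delta_0=0$, and so $d(\gamma(\frac jn),\eta(\frac jn))\le\delta_j\le\frac jn\delta_n$.
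\end{proof}

We now come to the key step. Considering the first time at which a function reaches each level is an old trick from the theory of Dini derivatives.

\begin{pro}\label{prop:sweep}
Let $(\gamma_s)_{s\in[0,1]}$ be geodesics with a common starting point, such that $\gamma_s(t)$ is continuous in $(s,t)$ and $s\mapsto\gamma_s(1)$ traverses a segment affinely. For all $t\in[0,1]$,
\[
d(\gamma_0(t),\gamma_1(t))\,\le\,t\,|\gamma_0(1)-\gamma_1(1)|.
\]
\end{pro}

\begin{proof}
We may assume that $t$ is rational. The union of the $\gamma_s$ is compact, so by Lemma~\ref{lem:basic}(ii) there is a countable set of maximal cells such that every affine piece of every $\gamma_s$ lies in one of them. Using only these cells, give each $\gamma_s$ an itinerary $(A_0,\dots,A_n)$ with $nt$ an integer. Only countably many itineraries occur.

Consider the continuous function
\[
f(s)\,=\,d(\gamma_0(t),\gamma_s(t))-t\,|\gamma_0(1)-\gamma_s(1)|.
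\]
If $s<s'$ have been given the same itinerary, then Lemma~\ref{lem:itinerary} yields
\[
f(s')-f(s)\,\le\,d(\gamma_s(t),\gamma_{s'}(t))-t\,|\gamma_s(1)-\gamma_{s'}(1)|\,\le\,0.
\]
Suppose that $f(1)>0=f(0)$. For each value in $(0,f(1))$, take the first $s$ at which $f$ attains it. These parameters form an uncountable set on which $f$ is strictly increasing. Two of them have the same itinerary, which is a contradiction. Hence $f(1)\le0$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $X$ be a simply connected normed cell complex with finitely many shapes. Suppose that each point has a neighbourhood with a geodesic bicombing, and that $A\cup B$ is Busemann-convex in its own metric whenever the maximal cells $A$ and $B$ meet. Then $X$ is Busemann-convex.
\end{thm}

\begin{proof}
Given $c\in X$, choose $r>0$ such that $U=B(c,2r)$ has a geodesic bicombing $\sigma$, and let $V=B(c,r)$. Every geodesic between points of $V$ lies in $U$, so is unique by Lemma~\ref{lem:unique}.

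Let $x,y,z\in V$. For each affine piece of $\sigma_{yz}$, apply Proposition~\ref{prop:sweep} to the geodesics $\sigma_{xw}$, with $w$ running along that piece. Summing over the pieces gives \eqref{eq:cone}. Hence \eqref{eq:busemann} holds for all $x,y,x',y'\in V$. Taking $x'=y'=c$ shows that $\sigma_{xy}$ stays in $V$. Thus $V$ is Busemann-convex, and Theorem~\ref{thm:CH} applies.
\end{proof}

Allowing $A=B$ costs nothing. By Lemma~\ref{lem:cells}, that case follows from the others unless $X$ is a single cell, and then it is the conclusion.

\section{Uniform convexity, uniform smoothness, and bolicity}\label{sec:bolic}

We use the definitions of \cite{HHP}, which are adapted from \cite{Ohta} and \cite{KS,Laf}. Given points $x,y,z$ of a uniquely geodesic space, we always write $m=\sigma_{yz}(\hf)$.

\begin{defi}[Uniform convexity and smoothness]
A uniquely geodesic space is \emph{$(q,k)$--uniformly convex}, where $q>1$ and $k>0$, if every triple satisfies
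\[
d(x,m)^q\,\le\,\hf d(x,y)^q+\hf d(x,z)^q-k\,d(y,z)^q.
\]
It is \emph{$(2,C)$--uniformly smooth} if $d(x,m)\le d(x,z)-\hf d(y,z)+Cr^2/R$ whenever $d(x,y)\le r$ and $d(y,z)\ge R\ge2r>0$.
\end{defi}

\begin{defi}[Strong bolicity]
A uniquely geodesic space is \emph{strongly bolic} if it has the following two properties.
\begin{itemize}
\item[(B1)] Given $\delta,r>0$, there is $R$ such that $d(a,b)+d(a',b')\le d(a,b')+d(a',b)+\delta$ whenever $d(a,a'),d(b,b')\le r$ and the four distances in the inequality are at least $R$.
\item[(B2)] Given $C>0$, there is $N>0$ such that $d(x,m)<N-C$ whenever $d(x,y),d(x,z)\le N<d(y,z)$.
\end{itemize}
\end{defi}

\subsection{Comparison with a single cell}

Fix $p\in(1,\infty)$, and set
\[
P=\max\{p,2\},\qquad Q=\min\{p,2\},\qquad \kappa=\min\{1,p-1\},\qquad K=\max\{1,p-1\}.
\]
All vectors $a,b$ in $(\R^n,\ell^p)$ satisfy
\begin{align}
|a|^P+\kappa|b|^P\,&\le\,\hf\big(|a+b|^P+|a-b|^P\big),\label{eq:linconvex}\\
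\hf\big(|a+b|^Q+|a-b|^Q\big)\,&\le\,|a|^Q+K|b|^Q.\label{eq:linsmooth}
\end{align}
The cases with exponent $p$ are due to Clarkson \cite{Cla}, and those with exponent $2$ can be found in Ball--Carlen--Lieb \cite[Prop.~3]{BCL}. Both inequalities transfer to complexes at once.

\begin{pro}\label{prop:transfer}
Let $X$ be a Busemann-convex cell complex with finitely many shapes, whose cells are polyhedra in spaces $(\R^n,\ell^p)$. For all $x,y,z\in X$,
\begin{align}
d(x,m)^P+\kappa\big(\hf d(y,z)\big)^P\,&\le\,\hf d(x,y)^P+\hf d(x,z)^P,\label{eq:convex}\\
\big(d(x,m)+\hf d(y,z)\big)^Q\,&\le\,d(x,z)^Q+K\,d(x,y)^Q.\label{eq:smooth}
\end{align}
\end{pro}

\begin{proof}
The geodesic $\sigma_{yz}$ is piecewise affine. Both inequalities pass to limits, so after sliding $z$ slightly towards $y$ we may assume that $m$ is not a break point. For small $\lambda>0$, put
\[
x'=\sigma_{mx}(\lambda),\qquad y'=\sigma_{my}(\lambda),\qquad z'=\sigma_{mz}(\lambda).
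\]
Then $m$ is the midpoint of a segment $[y',z']$. Any cell containing $x'$ contains $m$, by Lemma~\ref{lem:basic}(i), and therefore contains $y'$ and $z'$. In such a cell, let $u=(x'-m)/\lambda$ and $v=(z'-m)/\lambda=(m-y')/\lambda$. Lemma~\ref{lem:cells} and \eqref{eq:cone} give
\[
|u|=d(x,m),\qquad|v|=\hf d(y,z),\qquad|u+v|\le d(x,y),\qquad|u-v|\le d(x,z).
\]
Now \eqref{eq:convex} is \eqref{eq:linconvex} with $(a,b)=(u,v)$. For \eqref{eq:smooth}, apply \eqref{eq:linsmooth} with $(a,b)=(u-v,u+v)$ to get
\[
(|u|+|v|)^Q\,\le\,\hf\big(|2u|^Q+|2v|^Q\big)\,\le\,|u-v|^Q+K|u+v|^Q.\qedhere
\]
\end{proof}

\subsection{Strong bolicity}

The deduction of (B1) and (B2) below follows \cite{HHP}, with the exponent $Q$ in place of $2$.

\begin{lem}\label{lem:bolic}
A uniquely geodesic space satisfying \eqref{eq:convex} and \eqref{eq:smooth} is $(P,2^{-P}\kappa)$--uniformly convex and strongly bolic. If $p\ge2$, it is $(2,p-1)$--uniformly smooth.
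\end{lem}

\begin{proof}
Uniform convexity is \eqref{eq:convex}. In the situation of (B2) it gives $d(x,m)\le(1-2^{-P}\kappa)^{1/P}N$, which is less than $N-C$ for large $N$.

By concavity of $s\mapsto s^{1/Q}$, inequality \eqref{eq:smooth} implies that, for $x\ne z$,
\begin{equation}\label{eq:error}
d(x,m)+\hf d(y,z)\,\le\,d(x,z)+\frac{K\,d(x,y)^Q}{Q\,d(x,z)^{Q-1}}.
\end{equation}
If $p\ge2$, $d(x,y)\le r$, and $d(y,z)\ge R\ge2r$, then $d(x,z)\ge R/2$, so the last term is at most $(p-1)r^2/R$. This is uniform smoothness.

In the situation of (B1), apply \eqref{eq:error} to $(x,y,z)=(a',a,b)$ and to $(b',b,a)$. The midpoint $m$ is the same in both cases, and $d(a',b')\le d(a',m)+d(m,b')$. Adding gives
\[
d(a,b)+d(a',b')\,\le\,d(a',b)+d(a,b')+\frac{2Kr^Q}{QR^{Q-1}}.
\]
Since $Q>1$, the last term is at most $\delta$ for large $R$.
\end{proof}

Theorem~\ref{thm:criterion}, Proposition~\ref{prop:transfer}, and Lemma~\ref{lem:bolic} together prove the following.

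\begin{thm}\label{thm:bolic}
Let $p\in(1,\infty)$, and let $X$ be a piecewise $\ell^p$ complex satisfying the hypotheses of Theorem~\ref{thm:criterion}. Then $X$ is Busemann-convex, $(P,2^{-P}\kappa)$--uniformly convex, and strongly bolic. If $p\ge2$, it is $(2,p-1)$--uniformly smooth.
\end{thm}

\section{CAT(0) cube complexes with the \texorpdfstring{$\ell^p$}{lp} metric}\label{sec:cubes}

Fix $p\in(1,\infty)$, and give every cube the $\ell^p$ norm. We need two standard facts about a CAT(0) cube complex $X$; see \cite{Sag,Che}.
\begin{itemize}
\item If $X$ is finite, with set of hyperplanes $H$, then $X$ is a subcomplex of the cube $[0,1]^H$ that is closed under the coordinatewise median $\mu$.
\item In general, each finite subset of $X$ lies in a finite convex subcomplex $Y$. This is a CAT(0) cube complex, and there is a retraction $X\to Y$ that acts on each cube as a coordinate projection. In particular, $d_Y$ is the restriction of $d$.
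\end{itemize}
For the first, recall that $X$ is cut out of $[0,1]^H$ by conditions of the form ``$u_h=i$ or $u_k=j$'', with $i,j\in\{0,1\}$. Among any three points, two satisfy the same alternative, and then so does the median.

\subsection{Unique geodesicity}

In this subsection $X$ is finite. Being a compact length space, it is geodesic, and its geodesics are piecewise affine by Lemma~\ref{lem:basic}. The \emph{energy} of a piecewise affine path $\alpha:[0,1]\to X$ is
\[
E(\alpha)\,=\,\int_0^1|\dot\alpha|^p\,=\,\sum_{h\in H}\int_0^1|\dot\alpha_h|^p.
\]
By Jensen's inequality, $E(\alpha)\ge d(\alpha(0),\alpha(1))^p$, with equality exactly when $\alpha$ is a geodesic. The pointwise median of three piecewise affine paths is again a piecewise affine path in $X$.

\begin{lem}\label{lem:truncate}
Let $\gamma$ be a geodesic from $x$ to $y$, and let $u\in X$. If $d(x,\mu(x,u,y))=d(x,y)$, then $\mu(x,u,\gamma(t))=\gamma(t)$ for all $t$.
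\end{lem}

\begin{proof}
Let $\beta=\mu(x,u,\gamma)$. The function $\beta_h$ is the truncation of $\gamma_h$ to the interval between $x_h$ and $u_h$, so $\dot\beta_h\in\{\dot\gamma_h,0\}$ at all but finitely many times. The hypothesis gives $E(\beta)\ge d(x,y)^p=E(\gamma)$, which forces $\dot\beta=\dot\gamma$ at all but finitely many times. Both paths start at $x$, so they agree.
\end{proof}

\begin{pro}\label{prop:cubeunique}
A finite CAT(0) cube complex is uniquely geodesic for the $\ell^p$ metric.
\end{pro}

\begin{proof}
Let $\gamma$ and $\eta$ be geodesics from $x$ to $y$, and consider the paths
\[
\alpha=\mu(x,\gamma,\eta),\qquad\beta=\mu(y,\gamma,\eta),
\]
which also go from $x$ to $y$. Lemma~\ref{lem:truncate} with $u=y$ shows that $\gamma_h$ and $\eta_h$ stay between $x_h$ and $y_h$. Hence one of $\alpha_h,\beta_h$ is $\min\{\gamma_h,\eta_h\}$ and the other is $\max\{\gamma_h,\eta_h\}$. It follows that
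\[
E(\alpha)+E(\beta)\,=\,E(\gamma)+E(\eta)\,=\,2d(x,y)^p,
\]
so $\alpha$ is a geodesic. In particular, $d(x,\alpha(t))=d(x,\gamma(t))$. Applying Lemma~\ref{lem:truncate} to a geodesic from $x$ to $\gamma(t)$, with $u=\eta(t)$, we find that $\alpha(t)=\gamma(t)$. By symmetry, $\alpha(t)=\eta(t)$.
\end{proof}

\subsection{Busemann-convexity}

It remains to check the condition on pairs of cells. The computation below is a special case of the theorem of Pi\c{a}tek--Samulewicz that wedges of Busemann-convex spaces are Busemann-convex \cite{PS}.

\begin{lem}\label{lem:twocubes}
If two cubes $A,B$ of a CAT(0) cube complex meet, then $A\cup B$ is Busemann-convex in its own metric.
\end{lem}

\begin{proof}
We have $A\cup B=(A\cap B)\times W$, where $W$ is a wedge of two cubes $A',B'$ at a vertex, which we take as the origin of both. This is a finite CAT(0) cube complex, so it is uniquely geodesic. By Minkowski's inequality, its metric is the $\ell^p$ product of the metrics of the factors, and a pair of geodesics in the factors is a geodesic in the product. It therefore suffices to prove \eqref{eq:cone} in $W$.

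Cutting $\sigma_{yz}$ at the origin if necessary, we may assume that $y,z\in B'$, and that $|y|\ge|z|$. The case $x\in B'$ is clear, so let $x\in A'$ and put $\lambda=(1-t)|x|$. If $t|z|\le\lambda$, then $\sigma_{xz}(t)$ lies on $[x,0]\subset\sigma_{xy}$, and its distance to $\sigma_{xy}(t)$ is $t(|y|-|z|)\le t|y-z|$. Otherwise both points lie in $B'$, and their difference is
\[
\Big(t-\frac\lambda{|y|}\Big)y-\Big(t-\frac\lambda{|z|}\Big)z
\,=\,\Big(t-\frac\lambda{|y|}\Big)(y-z)+\frac\lambda{|y|}\big(|y|-|z|\big)\frac z{|z|}.
\]
The coefficients on the right are nonnegative and $|y|-|z|\le|y-z|$, so this vector has norm at most $t|y-z|$.
\end{proof}

\begin{thm}\label{thm:cubes}
Let $p\in(1,\infty)$. Any CAT(0) cube complex $X$ with the piecewise $\ell^p$ metric is Busemann-convex, $(P,2^{-P}\kappa)$--uniformly convex, and strongly bolic. If $p\ge2$, it is $(2,p-1)$--uniformly smooth.
\end{thm}

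\begin{proof}
First let $X$ be finite. Its geodesics are unique by Proposition~\ref{prop:cubeunique}, so by the Arzel\`a--Ascoli theorem they form a geodesic bicombing. By Lemma~\ref{lem:twocubes} and Theorem~\ref{thm:criterion}, $X$ is Busemann-convex. By Proposition~\ref{prop:transfer}, it satisfies \eqref{eq:convex} and \eqref{eq:smooth}.

In general, each finite subset of $X$ lies in an isometrically embedded finite CAT(0) cube complex, so $X$ is geodesic. Let $\gamma$ and $\eta$ be geodesics from $x$ to $y$, and let $t\in[0,1]$. In such a subcomplex containing $x,y,\gamma(t),\eta(t)$, each of $\gamma(t)$ and $\eta(t)$ is the point at time $t$ of a geodesic from $x$ to $y$, so the two are equal. Thus $X$ is uniquely geodesic. Inequalities \eqref{eq:busemann}, \eqref{eq:convex}, and \eqref{eq:smooth} each involve finitely many points, with constants depending only on $p$, so they hold in $X$. Lemma~\ref{lem:bolic} completes the proof.
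\end{proof}

\end{document}
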